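# Long-range entanglement below two dimensions: a sharp criterion on the range of correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang proved that a state on the Sierpiński gasket can be long-range entangled although any two separated blocks are uncorrelated. That state retains three-point correlations across the whole lattice. We determine how completely correlations can be suppressed in a long-range entangled state on any lattice of dimension $\delta<2$. Suppose that every set of $w$ sites is uncorrelated with the entire system beyond distance $\xi(w)$. We prove that, up to a constant rescaling of $\xi$, long-range entanglement is possible if and only if $\sum_w\xi(w)^{-\delta}<\infty$. If the series converges, there are qubit states on the gasket whose circuit depth is proportional to the number of sites, even with measurements and at exponentially small fidelity. If it diverges, every such pure state is disentangled by two layers of local unitaries. Explicit self-similar states with bounded entanglement come arbitrarily close to the optimal exponent.

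## 1 Introduction

Long-range entanglement (LRE) combines two features. The state cannot be prepared by a constant-depth local circuit [1], and yet distant observables are uncorrelated, in contrast to a GHZ state. In two dimensions, topological order (TO) provides both. On fractals in the plane, $\mathbb Z_N$ TO is ruled out [2]. Bounds on local stabilizer codes are now known in non-integer dimensions [3], and they have been attained from dimension two upward [4].

Wang [5] found that LRE survives on the Sierpiński gasket. Two separated triangular blocks are uncorrelated in that state, and disentangling it exactly takes depth linear in the diameter. As far as we know, this is the strongest result of its kind.

Its control of correlations, however, stops at two blocks. In the notation of Ref. [5], the state is fixed by the edge operators $T_{ii'}$. The three edges at a vertex act on it by $S^1,S^2,S^3$, whose product is the identity. Multiplying all edge operators leaves only the three lattice corners $x,y,z$, so
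$$\langle S^1_xS^1_yS^1_z\rangle=1,\qquad\text{while}\qquad\langle S^1_x\rangle=0 .$$
One qudit is thus perfectly correlated with a pair at the far end of the lattice. This raises a question: can LRE below two dimensions coexist with short-range correlations of all orders, and how short can their range be? We answer both parts.

A *lattice of dimension* $\delta\ge1$ is a connected graph $\Lambda$, with $N$ vertices and diameter $\mathcal D$, whose balls satisfy
$$c_0^{-1}r^\delta\le|B(x,r)|\le c_0r^\delta\qquad(1\le r\le\mathcal D).$$
Examples are the chain, the gasket ($\delta=\log_23$) and the Sierpiński carpet ($\delta=\log_38$). Unless stated otherwise, constants depend only on $\delta$ and $c_0$. An $(L,P)$ circuit acts on a product state with $L$ layers of unitaries, each layer acting on disjoint patches of diameter at most $P$. Fidelity means squared overlap.

Write $A\perp C$ when the reduced states satisfy $\rho_{AC}=\rho_A\otimes\rho_C$. For a nondecreasing function $\xi\ge1$, a state has *profile* $\xi$ if
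$$A\perp C\quad\text{whenever}\quad\operatorname{dist}(A,C)>\xi(|A|).$$
The set $A$ need not be connected, and $C$ may have any size. Put
$$\Sigma_\xi(R)=\sum_{w:\ \xi(w)\le R}\xi(w)^{-\delta}.$$

**Theorem 1.** *There is a constant $a_->0$ with the following property. If $\Sigma_\xi(\mathcal D)\le a_-$ and $\mathcal D$ exceeds a constant, then $\Lambda$ carries a qubit stabilizer code with at least $7N/8$ logical qubits, all of whose states have profile $\xi$. It contains a state for which reaching fidelity $2^{-N/16}$ with constant $P$ requires $L=\Omega(\mathcal D)$. On the gasket the bound is $L=\Omega(N)=\Omega(\mathcal D^{\log_23})$. Both bounds allow on-site measurements and classical feedforward.*

**Theorem 2.** *Let $\delta<2$. There are constants $a_+$ and $K$ with the following property. If a pure state of qudits of any dimension has profile $\xi$, and $\Sigma_\xi(R)\ge a_+$, then it is the exact output of a $(2,KR)$ circuit without ancillas.*

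*If the factorizations in the profile hold only to purified distance $\epsilon$, then two layers of channels on patches of diameter $KR$ prepare the state to purified distance $N^K\epsilon$.*

Replacing $\xi$ by $\ell\xi$ multiplies the full series by $\ell^{-\delta}$. The two theorems therefore give the criterion:

> On growing lattices of dimension $\delta<2$, LRE states with profile $\ell\xi$ exist for some constant $\ell$ if and only if $\sum_w\xi(w)^{-\delta}<\infty$.

For example, $\xi(w)=[w\log^\alpha(w+2)]^{1/\delta}$ admits LRE exactly when $\alpha>1$.

The states of Theorem 1 have volume-law entanglement. The next result keeps the self-similarity, bounded entanglement and two-block property of Wang's state. The gasket of generation $n$ has $3^n$ vertices and diameter $2^n-1$. It consists of three triangles of generation $n-1$, joined pairwise by one edge.

**Theorem 3.** *For every $0<\gamma<\log_23$ there are integers $m,q$ and explicit states $|\Psi_n\rangle$ of $q$-level qudits on the gaskets of generation $n=m,2m,\dots$ such that:*

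1. *they form a fixed point of an isometric coarse graining, and every triangle has bounded Schmidt rank;*
2. *two disjoint, nonadjacent triangles of equal size are uncorrelated;*
3. *they have profile $\xi(w)=2^mw^{1/\gamma}$;*
4. *their fidelity with the output of any circuit with $LP\le\mathcal D/8$ is at most $1/q$.*

By Theorem 2, no LRE states reach $\gamma=\log_23$.

Our constructions use polynomial codes [6], concatenation with rates tending to one [7], and nested random checks. Such checks are used for codes with hierarchical locality [8,9], whose Singleton-type bounds contain a sum analogous to $\Sigma_\xi$. Those bounds count logical dimensions in codes with given repair groups, whereas Theorem 2 concerns a single arbitrary state. Its proof combines local erasure recovery [10] with the recursive hole punching of Pastawski and Preskill [11]. Wang also studied the latter for a code on fractal geometry [12]. Preparation by layers of recovery channels follows Refs. [13,14].

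## 2 Tensor-network construction

We begin with the states of Theorem 3. Choose $m\ge2$ with $1/m\le\log_23-\gamma$. Put $M=3^m$ and $h=(M-1)/2$, and fix a prime $q>M$. The network consists of copies of the isometry [6]
$$W|s\rangle=q^{-h/2}\sum_{\deg p\le h,\ p(0)=s}|p(1),\dots,p(M)\rangle,$$
where $p$ runs over polynomials over $\mathbb F_q$. Any $h+1$ outputs determine $p$, and any $h$ outputs are uniform given $p(0)$. Hence every operator $O$ on at most $h$ outputs satisfies
$$W^\dagger OW=\tau(O)\,\mathbb 1,\tag{1}$$
where $\tau$ is the normalized trace.

Set $|\Psi_0\rangle=|0\rangle$ and $|\Psi_{n+m}\rangle=W^{\otimes3^n}|\Psi_n\rangle$, replacing each vertex by a triangle of generation $m$. Applying $W^\dagger$ to each such triangle returns $|\Psi_n\rangle$. A triangle of generation $jm$ encodes one qudit, and any triangle is a union of at most $M$ such triangles. Its Schmidt rank is therefore at most $q^M$. This proves property 1.

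## 3 Hierarchical entanglement pattern

On a general lattice, triangles are replaced by blocks. Let $k_*$ be the largest integer with $10^{k_*}\le\mathcal D$, and put $v_k=10^{k\delta}$. Appendix A gives constants $b,c_1$ and partitions of $\Lambda$ into *blocks* of levels $k=0,\dots,k_*$ with these properties:

- Level-0 blocks are single vertices.
- A level-$k$ block $T$ has diameter less than $3\cdot10^k$, and $v_k/c_1\le|T|\le c_1v_k$.
- For $k\ge1$, it is a union of at most $b$ blocks of level $k-1$, its *children*. One of them, the *central child*, is at distance more than $10^{k-1}$ from $T^c$.

For Theorem 1, define $\kappa_k=\#\{w:\xi(w)\le\min(\mathcal D,30\cdot10^k)\}$. Exchanging the order of summation gives
$$\sum_k\frac{\kappa_k}{v_k}\le\frac{30^\delta}{1-10^{-\delta}}\,a_- .\tag{2}$$

We will give each level-$k$ block a code of distance greater than $\kappa_k$. A separate Gilbert–Varshamov argument at each level would cost an extra logarithmic factor in the number of checks. To avoid it, we carry one weight enumerator through all levels.

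For a stabilizer code $\mathcal Q$, let
$$Z(\mathcal Q)=\sum_{g\ne1}64^{-|g|}.$$
Here $g$ runs over the logical Pauli classes, and $|g|$ is the least weight in the class. The quantity $1+Z$ is multiplicative under tensor products.

**Lemma 1.** *If $\mathcal Q$ has $u\ge t$ logical qubits, one can add $t$ checks so that the resulting code $\mathcal Q'$ has $Z(\mathcal Q')\le2^{-t}Z(\mathcal Q)$.*

*Proof.* Choose a uniformly random $t$-dimensional isotropic subspace $\mathcal S$ of the logical Pauli space $\mathbb F_2^{2u}$. The symplectic group is transitive on nonzero vectors. A given $g\neq1$ therefore commutes with $\mathcal S$ with probability $(2^{2u-t}-1)/(2^{2u}-1)\le2^{-t}$. Each term of $Z(\mathcal Q')$ is the term of a different such $g$. The claim follows by averaging. ∎

Fix a constant level $k_0$. For $k_0\le k\le k_*$ we construct codes $\mathcal Q_T$ on the level-$k$ blocks with
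$$Z(\mathcal Q_T)\le\tfrac12\,64^{-\kappa_k}.\tag{3}$$

At level $k_0$, start from all qubits of $T$, for which $1+Z=(1+3/64)^{|T|}\le2^{|T|/10}$. Add $\lceil|T|/10\rceil+6\kappa_{k_0}+1$ checks. At a higher level, start from the tensor product of the children's codes, for which $1+Z\le2^b$. Add $b+6\kappa_k+1$ checks. In both cases Lemma 1 gives (3), and (3) forces the distance to exceed $\kappa_k$.

Within any block, the number of checks per qubit is at most
$$\frac1{10}+c_1\sum_{k\ge k_0}\frac{b+2+6\kappa_k}{v_k}.$$
By (2), this is at most $1/8$ if $k_0$ is large and $a_-$ is small. Thus the construction never runs out of logical qubits. We also require $a_-\le(3\cdot10^{k_0})^{-\delta}$.

The code $\mathcal Q$ of Theorem 1 is the tensor product of the top-level codes. It has $t\le N/8$ checks.

## 4 Proof for the vanishing of correlations

Both constructions use one observation. Suppose a state lies in a tensor product of codes on disjoint blocks, each of distance greater than $|A|$, and no block meets both $A$ and $C$. Let $\Pi$ be the product of the code projectors of the blocks meeting $A$. Expanding in Pauli operators shows that $\Pi O_A\Pi=\lambda\Pi$ for a scalar $\lambda$. Since $\Pi$ fixes the state and commutes with $O_C$,
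$$\langle O_AO_C\rangle=\langle\Pi O_A\Pi\,O_C\rangle=\lambda\langle O_C\rangle=\langle O_A\rangle\langle O_C\rangle.\tag{4}$$

**The code $\mathcal Q$.** Let $\operatorname{dist}(A,C)>\xi(|A|)$. Then $\xi(|A|)<\mathcal D$, so $\xi(|A|)^{-\delta}\le a_-$ and $\xi(|A|)\ge3\cdot10^{k_0}$. Take the largest $k$ with $3\cdot10^k\le\xi(|A|)$. We have $k_0\le k\le k_*$ and $|A|\le\kappa_k$, and no level-$k$ block meets both sets. Equation (4) gives $A\perp C$.

**The states $|\Psi_n\rangle$.** By (1) and concatenation, a triangle of generation $jm$ carries a code of distance at least $(h+1)^j$. For $|A|=w$, take the least $j$ with $(h+1)^j>w$. These triangles have diameter less than
$$2^{jm}\le2^mw^{m/\log_2(h+1)}\le2^mw^{1/\gamma},$$
because $h+1>3^m/2$. Equation (4) gives property 3. If $jm>n$, there is nothing to prove.

For property 2, let the two triangles have generation $k$, with $jm\le k<(j+1)m$. Undo the lowest $j$ layers of the network. Each triangle now consists of at most $M/3\le h$ outputs of one copy of $W$. If the copies differ, (1) factorizes the expectation values. If they coincide, nonadjacency forces $k\le(j+1)m-2$. The triangles then contain at most $2M/9\le h$ outputs in total, and (1) applies to their union.

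## 5 Proof for the growth of the circuit depth

**The code $\mathcal Q$.** Take a region $X$ with $N/4\le|X|\le N/2$. Let $|\Phi\rangle$ consist of $|X|$ Bell pairs across its boundary, with the other qubits in $|0\rangle$. Let $\Pi$ project onto $\mathcal Q$.

The average of $\|\Pi g|\Phi\rangle\|^2$ over Pauli operators $g$ is $2^{-t}$. Choose $g$ attaining at least this value, and normalize $\Pi g|\Phi\rangle$ to obtain $|\Psi\rangle$.

The projector $\Pi$ is an average of Pauli operators, each a product across the cut. So $\Pi g|\Phi\rangle$ has overlap at most $2^{-|X|/2}$ with any unit vector that is a product across the cut. The largest eigenvalue of $\rho_X$ in $|\Psi\rangle$ is therefore at most $2^{t-|X|}\le2^{-N/8}$.

Let $\partial X$ be the set of vertices of $X$ with a neighbor outside. The patches of one layer that cross the cut touch at most $c_0P^\delta|\partial X|$ qubits of $X$. Each such qubit raises the Schmidt rank by a factor of at most four. Operations on either side, including measurements and feedforward, do not raise it in any branch. Hence the fidelity of the output with $|\Psi\rangle$ is at most
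$$2^{-N/8+2c_0LP^\delta|\partial X|}.\tag{5}$$

On the gasket, take $X$ to be one of the three largest proper triangles. Then $|\partial X|=2$, and (5) gives $L=\Omega(N)$.

On a general lattice, choose an integer $r=\Theta(\mathcal D)$ so small that balls of radius $2r$ have at most $N/4$ vertices. Cover $\Lambda$ by a constant number of balls of radius $r$. By averaging, each can be enlarged to a radius at most $2r$ at which its boundary has $O(\mathcal D^{\delta-1})$ vertices. Add these balls to $X$ one at a time until $|X|\ge N/4$. Then (5) gives $L=\Omega(\mathcal D)$. This completes Theorem 1.

**The states $|\Psi_n\rangle$.** Let $A$ be the triangle of generation $n-2$ at a lattice corner. Let $C$ be the union of the two triangles of generation $n-1$ not containing $A$. Then $\operatorname{dist}(A,C)>2^{n-2}$.

The complement of $C$ encodes $M/3$ outputs of the top isometry, and these are maximally mixed by (1). They are therefore maximally entangled with $C$. Since $A$ contains at least one of them, separate channels on $A$ and $C$ extract a maximally entangled pair of dimension $q$.

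If $LP\le\mathcal D/8$, the backward light cones of $A$ and $C$ are disjoint, so the circuit output is a product on these regions [15]. A product state has fidelity at most $1/q$ with the pair. Monotonicity of fidelity proves property 4 and completes Theorem 3.

## 6 Proof for the sharpness of the criterion

Let $\psi$ be a pure state as in Theorem 2. Appendix A provides a geometric constant $\theta$. Our aim is to find $r\le40R$ such that
$$A\perp C\quad\text{whenever}\quad\operatorname{diam}A\le\theta r\ \text{ and }\ \operatorname{dist}(A,C)>r.\tag{6}$$
This is a form of the entanglement-bootstrap axiom A0 [16]. Appendix B turns (6) into a two-layer circuit, and Appendix C treats errors.

We use a standard recovery lemma [10]. The purified distance $\sqrt{1-\text{fidelity}}$ is a metric that contracts under channels.

**Lemma 2.** *Let $E\subseteq T$. If $E\perp T^c$ holds to purified distance $\epsilon$, then a channel from $T\setminus E$ to $T$ maps $\rho_{E^c}$ to within $2\epsilon$ of $\psi$.*

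*Proof.* By Uhlmann's theorem, an isometry $T\setminus E\to B'B''$ brings $\psi$ within $\epsilon$ of a pure state $\phi_{EB'}\otimes\chi_{B''T^c}$. Apply it, discard $B'$, prepare $\phi$ afresh, and invert the isometry. ∎

Call $S\subseteq A$ a *skeleton* of $A$ if a channel from $S$ to $A$ maps $\rho_{S\cup A^c}$ to $\psi$. Let $s(A)$ be the least size of a skeleton. Put $\mu_k=\#\{w:\xi(w)\le10^k\}$, which may be infinite. We have three rules.

**(S1)** The function $s$ is subadditive on disjoint sets. Indeed, the channels that discard and restore act on disjoint sets, and each fixes $\psi$.

**(S2)** If $s(A)\le\mu_k$ and $\operatorname{dist}(A,C)>10^k$, then $A\perp C$. The profile gives $S\perp C$ for a smallest skeleton $S$, and $A$ is produced from $S$ by a channel.

**(S3)** If $E\subseteq T$ and $E\perp T^c$, then $s(T)\le s(T\setminus E)$. First restore $T\setminus E$ from its skeleton, which does not use $E$. Then apply Lemma 2.

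Let $k_1=\lceil\log_{10}R\rceil$. If $k_1\ge k_*$, then $\mathcal D<100R$ and a single patch suffices, so assume $k_1<k_*$. Counting each $w$ at level $\lceil\log_{10}\xi(w)\rceil$ gives
$$\sum_{k\le k_1}\mu_k/v_k\ge10^{-\delta}a_+.\tag{7}$$

Define
$$\sigma_k=\max_{T\text{ of level }k}\frac{s(T)}{|T|},\qquad u_k=\sigma_kv_k .$$
By (S1), $1\ge\sigma_0\ge\sigma_1\ge\dots\ge0$, and so $u_{k+1}\le10^\delta u_k$. Put $\Gamma=\max\{10^\delta c_1,\ c_0(4\theta+3)^\delta\}$, and call level $k$ *saturated* if $\Gamma u_k\le\mu_k$. We show that every unsaturated level uses up part of the total decrease of $\sigma$, which is at most one.

Suppose that $k\le k_1$ is unsaturated and $\mu_k\ge c_1$. Let $i\le k$ be the largest index with $c_1u_i\le\mu_k$; it exists because $u_0\le1$. Then
$$u_i\ge\mu_k/\Gamma.$$
For $i=k$ this holds because level $k$ is unsaturated. For $i<k$ it follows from $10^\delta u_i\ge u_{i+1}>\mu_k/c_1$.

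Take a block $T_{k+1}$ attaining $\sigma_{k+1}$, and its chain of central children $T_k\supseteq\dots\supseteq T_i$. We have $s(T_i)\le c_1u_i\le\mu_k$, and $T_i$ is farther than $10^k$ from $T_{k+1}^c$. By (S2) and (S3), the whole of $T_i$ can be removed from the skeleton of $T_{k+1}$. Each $T_{j+1}\setminus T_j$ is a union of level-$j$ blocks, so (S1) gives
$$\sigma_{k+1}|T_{k+1}|\le\sum_{j=i}^k\sigma_j\big(|T_{j+1}|-|T_j|\big).\tag{8}$$
Summation by parts turns this into
$$\sigma_i|T_i|\le\sum_{j=i+1}^{k+1}(\sigma_{j-1}-\sigma_j)|T_j| .$$
The left side is at least $\mu_k/(c_1\Gamma)$. Including the case $\mu_k<c_1$, every unsaturated level $k\le k_1$ thus obeys
$$\mu_k\le c_1+c_1^2\,\Gamma\sum_{j=1}^{k+1}(\sigma_{j-1}-\sigma_j)v_j .$$

If no level up to $k_1$ were saturated, dividing by $v_k$ and summing would give
$$\sum_{k\le k_1}\frac{\mu_k}{v_k}\le\frac{c_1+10^\delta c_1^2\,\Gamma}{1-10^{-\delta}} .$$
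For a large enough constant $a_+$, this contradicts (7).

Take a saturated level $k\le k_1$ and put $r=4\cdot10^k\le40R$. For $A$ and $C$ as in (6), let $\hat A$ be the union of the level-$k$ blocks meeting $A$. Then
$$s(\hat A)\le\sigma_k|\hat A|\le c_0(4\theta+3)^\delta u_k\le\mu_k,\qquad\operatorname{dist}(\hat A,C)>10^k .$$
Rule (S2) proves (6).

## 7 Discussion

Below two dimensions, LRE can coexist with short-range correlations of every order, but their range must grow with the order. The admissible growth depends on the geometry only through $\delta$. For instance, a profile proportional to $w$ permits LRE for every $\delta>1$ and forbids it on the chain. The latter fact parallels the one-dimensional area law of Brandão and Horodecki [17].

The restriction $\delta<2$ in Theorem 2 is necessary. The toric-code state on a sphere has a bounded profile and is LRE [18].

Our states do not conflict with Ref. [2], since their checks have unbounded range. We do not claim that they are ground states of local Hamiltonians. The codes of Theorem 1 come from averaging and are not explicit. We leave open whether states with bounded entanglement can attain every summable profile.

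## Appendix A: Construction of the blocks and walls

An *$r$-net* is a maximal set of vertices with mutual distances at least $r$. Comparing volumes shows that, for $1\le r\le\mathcal D$, a ball of radius $r'\ge r$ contains $O((r'/r)^\delta)$ points of an $r$-net.

**Blocks.** We follow Christ's construction [19]. Put $Y_0=\Lambda$, and let $Y_k$ be a $10^k$-net within $Y_{k-1}$. Attach each point of $Y_{k-1}$ to a nearest point of $Y_k$. The block $T$ of $z\in Y_k$ is the set of its descendants, and it lies in $B(z,10^{k+1}/9)$.

Let $k\ge1$. A vertex within $10^k/4$ of $z$ has its level-$(k-1)$ ancestor within $(1/4+1/9)10^k<10^k/2$ of $z$. That ancestor is attached to $z$, so $B(z,10^k/4)\subseteq T$. The two inclusions give the bounds on diameter, volume and number of children.

The central child is the level-$(k-1)$ block of $z$. Its distance from $T^c$ exceeds $(1/4-1/9)10^k>10^{k-1}$.

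**Walls.** An *$r$-component* of a set is a maximal subset connected by steps of length at most $r$. The next lemma is a case of the bound of Nagata dimension by Assouad dimension [20]. It is the only place where we use $\delta<2$.

**Lemma 3.** *For $\delta<2$ there is a constant $\theta$ such that, for every $r\ge1$, some $F\subseteq\Lambda$ has the following property. With $f(x)=\operatorname{dist}(x,F)$, all $r$-components of $\{f>0\}$ and of $\{f\le4r\}$ have diameter at most $\theta r$.*

*Proof.* Let $\nu\ge5$ be a large integer, $r'=\nu r$ and $\theta=4\nu$. If $r'>\mathcal D$, take $F=\emptyset$ and $f=\infty$. Otherwise choose an $r$-net $Y$ and an $r'$-net $Y'$.

Around each $z\in Y'$, consider the $\nu$ shells
$$\{x:\ r'+(j-1)r<\operatorname{dist}(x,z)\le r'+jr\},\qquad j=1,\dots,\nu .$$
The ball $B(z,3r')$ contains $O(\nu^\delta)$ points of $Y$, and each is within $5r$ of at most eleven shells. So some shell $F_z$ has only $O(\nu^{\delta-1})$ points of $Y$ within distance $5r$. Put $F=\bigcup_zF_z$.

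Every vertex lies in some $B(z,r')$. A chain from it with steps at most $r$ that avoids $F_z$ stays in $B(z,2r')$. This bounds the components of $\{f>0\}$.

Now suppose such a chain in $\{f\le4r\}$ starts at $x$ and leaves $B(x,r')$. Inside that ball it has $\lfloor\nu/3\rfloor$ points with mutual distances exceeding $2r$. Their nearest points in $Y$ are distinct, and each is within $5r$ of some $F_z$ with $z\in B(x,4r')$. The number of these $z$ is bounded independently of $\nu$. Hence $\lfloor\nu/3\rfloor=O(\nu^{\delta-1})$, which is false for large $\nu$. ∎

## Appendix B: Complete proof for the two-layer circuit

**Lemma 4.** *Let a pure state $\psi$ on $X_1\cdots X_5$ satisfy*
$$X_2\perp X_4X_5,\qquad X_3\perp X_1X_5,\qquad X_1\perp X_4 .$$
*Then some unitary on $X_1X_2X_3X_4$ has the same effect on $\psi$ as resetting $X_2X_3$ to $|0\cdots0\rangle$ and applying separate channels to $X_1$ and $X_4$.*

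*Proof.* Write $H$ for entropy, and label the regions by their indices. Purity and the hypotheses give
$$H(45)+H(2)=H(13)=H(1)+H(3),$$
$$H(15)+H(3)=H(24)=H(2)+H(4).$$
Adding these equations yields
$$I(23:5\,|\,1)=H(45)+H(15)-H(1)-H(4)=0 .$$
By the structure theorem for states with zero conditional mutual information [21], the Hilbert space of $X_1$ decomposes as $\bigoplus_j\mathcal H_{1'}^j\otimes\mathcal H_{1''}^j$, with
$$\rho_{1235}=\bigoplus_jp_j\,\rho^j_{1'23}\otimes\rho^j_{1''5}.$$

Only one summand occurs. To see this, project $|\psi\rangle$ onto two different summands. Since $\rho_{1235}$ is block diagonal, the resulting vectors have marginals on $X_4$ with orthogonal supports. Since $X_1\perp X_4$, these marginals are $p_j\rho_4$ and $p_{j'}\rho_4$. Thus $p_jp_{j'}=0$.

Uniqueness of purification now identifies a subspace $\mathcal H_{4'}\otimes\mathcal H_{4''}$ of $X_4$ for which
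$$|\psi\rangle=|\phi\rangle_{1'234'}\otimes|\chi\rangle_{1''54''}.$$
Choose a unitary on $1'234'$ sending $|\phi\rangle$ to $|e\rangle_{1'}|0\cdots0\rangle_{23}|e'\rangle_{4'}$, for fixed unit vectors $e,e'$. Extend it by the identity on $1''4''$ and on the orthogonal complement. On $\psi$, it acts as separate resets of $1'$, $23$ and $4'$. ∎

Assume (6) and take $f$ from Lemma 3. For each $r$-component $E$ of $\{0<f\le4r\}$, put
$$X_i=E\cap\{(i-1)r<f\le ir\}\quad(i=1,\dots,4),\qquad X_5=E^c .$$
The set $E$ has diameter at most $\theta r$. Since $f$ is 1-Lipschitz, every vertex within $r$ of $X_2\cup X_3$ belongs to $E$, and nonconsecutive bands are more than $r$ apart. Thus (6) gives the hypotheses of Lemma 4.

The resulting unitaries $V_E$ have disjoint supports and form the first layer. Operations for different $E$ commute, so $\bigotimes_EV_E$ acts on $\psi$ as the product of the corresponding resets and channels.

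Define *clusters* of two kinds:

- the sets $Q\cap\{f\le r\}$, where $Q$ is an $r$-component of $\{f\le4r\}$;
- the sets $Q\cap\{f>3r\}$, where $Q$ is an $r$-component of $\{f>0\}$.

Clusters have diameter at most $\theta r$ and mutual distances exceeding $r$. By (6), the marginal of $\psi$ on their union is a product over clusters.

All other sites are reset. Each $E$ lies in a single $Q$ of either kind, so each remaining channel acts within one cluster. The state after the first layer is therefore a product over clusters and reset sites. It is pure, so each factor is pure. A second layer, with one unitary per cluster, maps it to $|0\cdots0\rangle$. This proves the exact part of Theorem 2, with $P\le40\theta R$.

Ref. [5] requires patches to be connected. This only replaces two layers by a constant number. Group the gates of each layer into balls of radius $2P$ around a $P$-net, and color overlapping balls differently.

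## Appendix C: Complete proof for the stability under errors

Call a skeleton an *$\eta$-skeleton* if its channel restores $\psi$ to purified distance $\eta$. The triangle inequality and Lemma 2 modify the three rules as follows:

- In (S1), errors add.
- In (S2), an $\eta$-skeleton gives factorization to error $\epsilon+2\eta$.
- In (S3), factorization to error $\epsilon'$ adds $2\epsilon'$ to the error of the skeleton.

Put $\eta_k=(2b+6)^k\epsilon$, and define $\sigma_k$ using $\eta_k$-skeletons. The sequence is still nonincreasing, because $b\eta_k\le\eta_{k+1}$. The skeleton constructed for (8) has error at most
$$b\sum_{j\le k}\eta_j+2(\epsilon+2\eta_i)\le\eta_{k+1}.$$
So (8) and the rest of Section 6 hold unchanged. At the saturated level, (6) holds to error $\epsilon'=\epsilon+2N\eta_k$.

In the first layer, prepare the marginal of $\psi$ on each cluster of the first kind. Their product is within $N\epsilon'$ of the marginal on $\{f\le r\}$.

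In the second layer, take each $r$-component $Q$ of $\{f>0\}$. The set $Q\cap\{f>r\}$ is farther than $r$ from $Q^c$, so Lemma 2 restores it inside $Q$ with error $2\epsilon'$. These channels have disjoint supports, and together they restore all of $\{f>r\}$.

The total error is at most $3N\epsilon'$. Since $10^k\le N$, this is at most $N^K\epsilon$ for a large enough constant $K$. This completes Theorem 2. ∎
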